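# Filter stability for every signal: exact conditions, almost sure convergence and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Handel proved that the nonlinear filter is stable in mean, for every Markov signal, when the additive observation noise has a density whose Fourier transform has no zeros. We replace this hypothesis by a necessary and sufficient condition. It holds for all infinitely divisible noise, even in infinite dimension. For noise with a density we also characterize almost sure stability. It holds for Cauchy, Student and Laplace noise, and it fails for every density with all exponential moments, including the Gaussian. Finally, we prove rates of stability that are independent of the signal and are optimal for Laplace and Gaussian noise.

## 1. Setting and previous results

Let $G$ be a Polish abelian group with a compatible translation-invariant metric $|x-x'|$. The main case is $G=\mathbb R^d$. Let $(E,d_E)$ be Polish. Let $h:E\to G$ be Borel and injective, with $h^{-1}$ uniformly continuous on $h(E)$. We observe
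$$Y_n=h(X_n)+\xi_n,\qquad n\ge0,$$
where the $\xi_n$ are i.i.d. with law $\xi$ and independent of the signal $(X_n)$. The signal is an arbitrary process.

An *admissible pair* consists of two laws $P,Q$ of such a system, with the same $h$ and $\xi$, whose observation laws satisfy $P_Y\ll Q_Y$. Put
$$\Delta_n=\big\|P(X_n\in\cdot\mid Y_0,\dots,Y_n)-Q(X_n\in\cdot\mid Y_0,\dots,Y_n)\big\|_{\rm BL},$$
$$e_n=\mathbf E_P\Delta_n,\qquad D=\mathrm{KL}(P_Y\|Q_Y)\in[0,\infty].$$
Here $\|\sigma\|_{\rm BL}=\sup_{f\in\rm Lip}|\sigma(f)|$, where Lip is the set of 1-Lipschitz functions bounded by 1. We write $\|\sigma\|$ for the total variation norm and $\mathcal M(G)$ for the convolution algebra of finite complex measures. On $\mathbb R^d$ we set $\hat\sigma(t)=\int e^{-it\cdot x}\sigma(dx)$.

In the classical problem, $P$ and $Q$ come from one Markov kernel and two initial laws $\mu,\nu$. Then $\mu\ll\nu$ implies admissibility, and $D\le \mathrm{KL}(\mu\|\nu)$.

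**Theorem** (van Handel [1, Theorem 2.2]). *In the classical problem with $G=\mathbb R^d$, suppose that $h$ has a uniformly continuous inverse, $\xi$ has a density, and $\hat\xi$ vanishes nowhere. Then $e_n\to0$ whenever $P_Y\ll Q_Y$.*

To my knowledge this is still the best result for this model that places no condition on the signal kernel. The neighbouring results are as follows.

- The one-step *predictor* is stable almost surely whenever $\hat\xi$ has no zeros, with or without a density [2, Proposition 3.11].
- McDonald and Yüksel [3] pass from predictor to filter for general channels that are continuous in total variation. For $h=\mathrm{id}$ this again requires a density, and their weak merging of the filter is again in mean.
- The gap between predictor and filter in infinite dimension is noted in [4, §4.1].
- Almost sure stability and rates for the filter are known under assumptions on the signal. Examples are a uniform strong Feller property [1, Theorem 2.4], local Doeblin conditions [5], and a finite state space [6].

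Whether the approach of [1] can give any rate is left open in [1, Remark 2.8].

## 2. New results

Call $\xi$ *mean stabilizing* if $e_n\to0$ for all $E$, $h$ and all admissible pairs. Call it *a.s. stabilizing* if $\Delta_n\to0$ $P$-a.s. for all of them. Thus our positive results allow non-Markov signals and misspecified dynamics.

When $G=\mathbb R^d$, all our counterexamples are *standard*. This means that $h=\mathrm{id}$, and that $P,Q$ come from one time-homogeneous Markov kernel, continuous in total variation, with initial laws $\mu\le2\nu$. The characterizations below are therefore also exact for the classical problem.

### Stability in mean

**Theorem 1.** *For any probability measure $\xi$ on $G$, the following are equivalent.*

- (i) *$\xi$ is mean stabilizing.*
- (ii) *For every $h$ and $\varepsilon>0$ there is $C$ such that $\#\{n:e_n>\varepsilon\}\le CD$ for all admissible pairs.*
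- (T) *If $(\sigma_n)$ is bounded in $\mathcal M(G)$ and $\|\sigma_n*\xi\|\to0$, then $\|\sigma_n*\tau\|\to0$ for every $\tau\in\mathcal M(G)$ with $\tau\ll\xi$.*

**Theorem 2.** *The following laws satisfy* (T).

- (a) *A law on a second countable locally compact abelian group with a Haar density and a nowhere vanishing Fourier transform, and its image under any continuous homomorphism into $G$.*
- (b) *Any law invertible in $\mathcal M(G)$, such as a compound Poisson law or a law with an atom of mass greater than $1/2$.*
- (c) *The law of any finite or a.s. convergent infinite sum of independent variables whose laws satisfy* (T).
- (d) *Any infinitely divisible law on a separable Banach space.*

*On $\mathbb R^d$, condition* (T) *implies that $\hat\xi$ has no zeros. If $\xi$ has an atom, it implies $\inf|\hat\xi|>0$. If $\xi$ has no singular continuous part, these necessary conditions are also sufficient.*

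Part (a) contains van Handel's theorem. Parts (b) and (c) cover biased Cantor measures. They also cover i.i.d. bit flips of probability $\ne1/2$ on $(\mathbb Z/2)^{\mathbb Z}$, the channel of [4, §4]. We retain the hypothesis $P_Y\ll Q_Y$, so this does not settle the conjecture made there.

The density hypothesis in [1] cannot simply be deleted. For the uniform law on $\{0,1,\sqrt2\}$, a zero of $\hat\xi$ would make both $t$ and $\sqrt2t$ nonzero multiples of $2\pi/3$, which is impossible. But $\inf|\hat\xi|=0$ by Kronecker's theorem. For this noise the predictor is always stable, while the filter need not be.

### Almost sure stability

For priors $\rho,\rho'$ on $G$, put $m=\rho*\xi$ and $m'=\rho'*\xi$. Let $\rho_y$ be a version of the law of $X\sim\rho$ given $X+\xi_0=y$, and define $\rho'_y$ likewise. Set
$$\Gamma(y)=\|\rho_y-\rho'_y\|_{\rm BL},\qquad H^2=\int\big(\sqrt{dm}-\sqrt{dm'}\big)^2 .$$
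For the rest of this section, $\xi$ has a density $q$ on $\mathbb R^d$. Write $p=\rho*q$, $p'=\rho'*q$ and
$$B_\varepsilon(\rho,\rho')=\int_{\{\Gamma>\varepsilon\}}p\wedge p'\,dy .$$

**Theorem 3.** *The following are equivalent.*

- (i) *$q$ is a.s. stabilizing.*
- (ii) *For every $h$ and $\varepsilon>0$ there is $C$ such that $\mathbf E_P\#\{n:\Delta_n>\varepsilon\}\le CD$ for all admissible pairs.*
- (H) *For every $\varepsilon>0$ there is $C_\varepsilon$ such that $B_\varepsilon(\rho,\rho')\le C_\varepsilon H^2$ for all priors $\rho,\rho'$.*

Let $\mathcal L(\zeta)=\int e^{-\zeta\cdot z}q(z)\,dz$ for those $\zeta\in\mathbb C^d$ where the integral converges absolutely. For $a>0$ and $0<\alpha\le1$, call $q$ *$(a,\alpha)$-moderate* if $q>0$, $\log q$ is uniformly continuous, and for some constant $A$,
$$q(x+z)\le Ae^{a|z|^\alpha}q(x)\qquad\text{for all }x,z .$$

**Theorem 4.**

- (a) Heavy tails. *Let $q$ be $(a,\alpha)$-moderate with $\alpha<1$, and let $q*q\le Cq$. Then $q$ is a.s. stabilizing if and only if $\hat q$ has no zeros.*
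- (b) Exponential tails. *Let $q$ be $(a,1)$-moderate. Suppose that for some $b>a/2$ and some integer $M\ge1$, the value $\mathcal L(s+it)$ is defined and satisfies $|\mathcal L(s+it)|\ge e^{-M(1+|t|)^M}$ for all $s,t\in\mathbb R^d$ with $|s|\le b$. Then $q$ is a.s. stabilizing.*
- (c) Complex zeros. *Let $d=1$. If $\mathcal L(s+it)=0$ with $s\ne0$, and $\mathcal L(\gamma s)<\infty$ for some $\gamma>2$, then $q$ is not a.s. stabilizing.*
- (d) Light tails. *If $\mathcal L(s)<\infty$ for all $s\in\mathbb R^d$, then $q$ is not a.s. stabilizing.*
- (e) *If $q$ is Gaussian and $h$ is bounded, then $\Delta_n\to0$ $P$-a.s. for every admissible pair.*

**Corollary 5.** *All the following laws satisfy van Handel's hypotheses.*

1. *The density $q\propto e^{-|x|^\alpha}$ on $\mathbb R^d$, with $0<\alpha\le2$, is a.s. stabilizing if and only if $\alpha\le1$.*
2. *Every Student density on $\mathbb R^d$, including the Cauchy density, is a.s. stabilizing.*
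3. *Let $\xi_0$ be the sum of a standard Laplace variable and an independent Bernoulli$(\theta)$ variable, with $\theta\in(0,1)\setminus\{1/2\}$. Its law is a.s. stabilizing if $|\log\frac\theta{1-\theta}|>\frac12$, and is not if $|\log\frac\theta{1-\theta}|<\frac12$.*

Item 3 shows that the threshold $a/2$ in Theorem 4(b) is sharp. It also shows that the size of the tails alone does not decide almost sure stability.

### Rates

**Theorem 6.** *In* (a) *and* (b), *assume that $h^{-1}$ is Lipschitz on $h(E)$. The constants depend only on $q$ and $h$.*

- (a) *Suppose $\|q(\cdot+z)-q\|_1\le C|z|$. Suppose also that $1/\hat q\in C^{d+1}$ and that, for some $\beta>1$, we have $|\partial^\ell(1/\hat q)(t)|\le C(1+|t|)^{\beta-|\ell|}$ for $|\ell|\le d+1$. Then $\sum_ne_n^{2\beta}\le C'D$.*
- (b) *If $q$ is Gaussian, then $\sum_n\exp(-C/e_n^2)\le D$.*
- (c) *For any density $q$ and any $t_n$ with $|t_n|\ge1$ and $\sum_n|\hat q(t_n)|^2<\infty$, there is a standard example with $\liminf_n|t_n|e_n>0$.*

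For Laplace noise $q\propto e^{-|x|}$ we have $\hat q(t)=(1+|t|^2)^{-(d+1)/2}$. Hence $(e_n)\in\ell^{2d+2}$ whenever $D<\infty$. Conversely, by (c), every positive sequence in $\ell^{2d+2}$ is $O(e_n)$ for some standard example.

For Gaussian noise, (b) shows that at most $D\sqrt N$ indices satisfy $e_n^2>2C/\log N$. Hence $N^{-1}\sum_{n<N}e_n=O((\log N)^{-1/2})$ when $D<\infty$. By (c) this order is attained.

## 3. Reduction to one Bayes update

### 3.1 Removing $h$

Given $\varepsilon>0$, there is $\Lambda\ge1$ such that $d_E(x,x')\wedge2\le\varepsilon+\Lambda|h(x)-h(x')|$. For $f\in\rm Lip$ put
$$g(y)=1\wedge\inf_x\{f(x)+\Lambda|y-h(x)|\}.$$
Then $g/\Lambda\in\rm Lip$ and $f-\varepsilon\le g\circ h\le f$. So for probability measures $\pi,\pi'$ on $E$,
$$\|\pi-\pi'\|_{\rm BL}\le\varepsilon+\Lambda\|h_*\pi-h_*\pi'\|_{\rm BL}.$$
If $h^{-1}$ is Lipschitz we may take $\varepsilon=0$. Replacing $X_n$ by $h(X_n)$, we may therefore assume $h=\mathrm{id}$ in all positive results.

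### 3.2 From one step to many

Let $\rho_n,\rho_n'$ be the laws of $X_n$ given $Y_{<n}$ under $P$ and $Q$. Let $m_n,\Gamma_n,H_n$ be the associated objects from Section 2. Under $P$, conditionally on $Y_{<n}$, we have
$$Y_n\sim m_n,\qquad \Delta_n=\Gamma_n(Y_n).$$
We use the standard inequalities $H^2\le\|m-m'\|\le2H$ and $H^2\le\mathrm{KL}(m\|m')$, together with
$$\sum_nH_n^2<\infty\quad P\text{-a.s.},\qquad\qquad\sum_n\mathbf E_PH_n^2\le D.\tag{1}$$
The first statement is the Kabanov–Liptser–Shiryaev theorem applied to $P_Y\ll Q_Y$ [7, Ch. VII, §6]. The second follows from the chain rule for relative entropy.

The idea of exploiting merging of observation predictions is due to Chigansky–Liptser [8] and van Handel [2]. The first statement in (1) is noted in [1, Remark 2.8].

### 3.3 From one-step obstructions to counterexamples

**Lemma 7.** *Let $(\rho_n^+,\rho_n^-)$ be pairs of priors, with associated $\Gamma_n$ and $H_n$. Assume $H_n^2<2$ for all $n$ and $\sum H_n^2<\infty$. Then there is an admissible pair with $h=\mathrm{id}$ and $D\le\log2$ such that, under $P$, the $Y_n$ are independent with laws $\rho_n^+*\xi$, and*
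$$\Delta_n=w_n\Gamma_n(Y_n),\qquad 0\le w_n\le1,\qquad w_n\to w\ \text{a.s.},\qquad \mathbf E_Pw>0 .$$
*For uniformly bounded measurable functions $g_n$,*
$$\mathbf E_P[w_ng_n(Y_n)]=\mathbf E_P[w]\,\mathbf E_P[g_n(Y_n)]+o(1).\tag2$$
*If $G=\mathbb R^d$ and $\rho_n^+,\rho_n^-$ have disjoint compact supports for each $n$, then the example is standard after translating each pair.*

*Proof.* Under $P^\pm$, let the $X_n$ be independent with laws $\rho_n^\pm$. Take $P=P^+$ and $Q=(P^++P^-)/2$. Since $P\le2Q$, we have $D\le\log2$.

Let $w_n$ be the $Q$-posterior probability of the sign "$-$" given $Y_0,\dots,Y_n$. This is a bounded $Q$-martingale, so it has a limit $w$. The two filters are $\rho^+_{n,Y_n}$ and $(1-w_n)\rho^+_{n,Y_n}+w_n\rho^-_{n,Y_n}$, which gives the formula for $\Delta_n$.

On $\sigma(Y_0,\dots,Y_n)$, the densities of $P^+$ and $P^-$ with respect to $Q$ are $2(1-w_n)$ and $2w_n$. Hellinger affinities multiply, so
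$$2\mathbf E_Q\sqrt{w(1-w)}=\prod_n(1-H_n^2/2)>0 .$$
Hence $\mathbf E_Pw=2\mathbf E_Q[w(1-w)]>0$. For (2), note that $w_k$ is $P$-independent of $Y_n$ when $n>k$, and that $w_n\to w$ in $L^1(P)$.

For the last assertion, translate the pairs so that the supports $K_n^\pm$ form a disjoint, locally finite family. This does not change the law of $(\Delta_n)$. Choose continuous $\chi_n^\pm:\mathbb R^d\to[0,1]$, equal to 1 on $K_n^\pm$, whose supports are disjoint and locally finite. The kernel
$$T(x,\cdot)=\sum_{n,\pm}\chi_n^\pm(x)\rho_{n+1}^\pm+\Big(1-\sum_{n,\pm}\chi_n^\pm(x)\Big)\delta_0$$
is continuous in total variation. It produces $P$ from $\mu=\rho_0^+$ and $Q$ from $\nu=(\rho_0^++\rho_0^-)/2$. ∎

## 4. Stability in mean

### Proof of Theorem 1

We work with the posterior of the noise, which is tight on average whatever the signal does. Let $\kappa_y,\kappa'_y$ be the images of $\rho_y,\rho'_y$ under the isometry $x\mapsto y-x$. Then $\Gamma(y)=\|\kappa_y-\kappa_y'\|_{\rm BL}$.

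For bounded measurable $g$ we have $\kappa_y(g)\,m(dy)=(\rho*(g\xi))(dy)$. With $\sigma=\rho-\rho'$, it follows that
$$\big(\kappa_y(g)-\kappa'_y(g)\big)\,m(dy)=(\sigma*(g\xi))(dy)-\kappa'_y(g)\,(\sigma*\xi)(dy).\tag3$$

**(T) implies (i) and (ii).** Fix $\varepsilon>0$. Partition $G$ into Borel sets $A_0,\dots,A_J$ with $\xi(A_0)\le\varepsilon$ and $\operatorname{diam}A_j\le\varepsilon$ for $j\ge1$. Coupling $\kappa_y$ and $\kappa_y'$ so that they lie in the same cell with maximal probability gives
$$\Gamma(y)\le\varepsilon+2\kappa_y(A_0)+\sum_j|\kappa_y(A_j)-\kappa_y'(A_j)|.$$
Integrating and using (3),
$$\int\Gamma\,dm\le3\varepsilon+\sum_j\|\sigma*(1_{A_j}\xi)\|+\|\sigma*\xi\| .$$
Since $\|\sigma\|\le2$, the sum is at most 2. By (T), it is at most $\varepsilon$ whenever $\|\sigma*\xi\|$ is below some positive threshold. Hence $\int\Gamma\,dm\le4\varepsilon+C_\varepsilon H$ for all priors, and so
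$$e_n\le4\varepsilon+C_\varepsilon\mathbf E_PH_n .$$
By (1) and bounded convergence, $\mathbf E_PH_n\to0$, which proves (i). Also by (1), $\#\{n:e_n>5\varepsilon\}\le C_\varepsilon^2\varepsilon^{-2}D$, which proves (ii).

**If (T) fails, so do (i) and (ii).** Bounded Lipschitz functions are dense in $L^1(\xi)$. So there are $f\in\rm Lip$, $c>0$ and real measures $\sigma_n$ with
$$\|\sigma_n\|\le1,\qquad\|\sigma_n*\xi\|\to0,\qquad\|\sigma_n*(f\xi)\|\ge c .$$
By inner regularity we may assume that the Jordan parts $\sigma_n^\pm$ have disjoint compact supports. Their masses $a_n^\pm\le1$ satisfy $a_n^++a_n^-\ge c$ and $|a_n^+-a_n^-|\le\|\sigma_n*\xi\|\to0$.

For large $n$ put $\rho_n^\pm=\sigma_n^\pm/a_n^\pm$. Then $\|\rho_n^+-\rho_n^--\sigma_n/a_n^+\|\to0$. Thus $H_n\to0$, and (3) with $g=f$ gives
$$\liminf_n\int\Gamma_n\,d(\rho_n^+*\xi)\ge c .$$
Pass to a subsequence with $H_n^2\le2^{-n}$. Lemma 7 gives an example with $D\le\log2$ and $\liminf e_n\ge c\,\mathbf E_Pw>0$. ∎

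### Proof of Theorem 2

Fix a bounded sequence with $\|\sigma_n*\xi\|\to0$. The set $I=\{\tau:\|\sigma_n*\tau\|\to0\}$ is a closed ideal of $\mathcal M(G)$ containing $\xi$. It suffices to show that $f\xi\in I$ for every $f\in\rm Lip$.

(a) Write $\xi=\varphi_*q$, with $\varphi$ the homomorphism. By Wiener's Tauberian theorem [9, §7.2], $L^1*q$ is dense in $L^1$. Choose $k_j$ with $k_j*q\to(f\circ\varphi)q$ in $L^1$. Then $(\varphi_*k_j)*\xi\to f\xi$ in norm.

(b) If $\xi$ is invertible, then $I=\mathcal M(G)$. The two examples are inverted by an exponential series and a Neumann series, respectively.

(c) First let $\xi=\xi'*\xi''$, where both factors satisfy (T). Let $\tau'\ll\xi'$ and $\tau''\ll\xi''$. Apply (T) for $\xi''$ to the sequence $\sigma_n*\xi'$, and then (T) for $\xi'$ to the sequence $\sigma_n*\tau''$. This gives $\tau'*\tau''\in I$. The function $f(x+y)$ is a limit in $L^1(\xi'\otimes\xi'')$ of sums of product functions, so $f\xi\in I$. Finite sums follow by induction.

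For an infinite sum $Z$ with partial sums $S_k$, let $\xi'_k,\xi''_k$ be the laws of $S_k$ and $Z-S_k$. Applying (T) for $\xi_k'$ to $\sigma_n*\xi_k''$ gives $(f\xi_k')*\xi_k''\in I$. Moreover,
$$\|f\xi-(f\xi_k')*\xi_k''\|\le\mathbf E|f(Z)-f(S_k)|\to0 .$$

(d) An infinitely divisible vector in a separable Banach space is, in law, an a.s. convergent sum of independent terms, each a one-dimensional Gaussian or a shifted compound Poisson vector. This follows from the Lévy–Khintchine representation, the series expansion of Gaussian vectors and the Itô–Nisio theorem [10]. Now apply (a)–(c).

For the necessary conditions, let $U_R$ be the uniform density on the centred ball of radius $R$. Put $\sigma_{t,R}=e^{it\cdot x}U_R(x)\,dx$, which has norm 1. For every $\tau\in\mathcal M(\mathbb R^d)$,
$$\sup_t\|\sigma_{t,R}*\tau-\hat\tau(t)\sigma_{t,R}\|\le\int\|U_R(\cdot-z)-U_R\|_1\,|\tau|(dz)\xrightarrow[R\to\infty]{}0.\tag4$$
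If $\hat\xi(t)=0$, then $\sigma_{t,n}$ and $\tau=e^{it\cdot z}\xi(dz)$ violate (T), because $\hat\tau(t)=1$. If $\xi$ has an atom at $z$ and $\hat\xi(t_n)\to0$, then $\sigma_{t_n,n}$ and $\tau=\delta_z$ violate (T).

For sufficiency, the absolutely continuous case is (a). Otherwise $\xi=\xi_{\rm disc}+\xi_{\rm ac}$ with $\inf|\hat\xi|>0$, and we recall the classical Wiener–Pitt argument. The function $\hat\xi_{\rm disc}$ is almost periodic and $\hat\xi_{\rm ac}$ vanishes at infinity, so $\inf|\hat\xi_{\rm disc}|>0$. Wiener's lemma inverts $\xi_{\rm disc}$ among discrete measures, and then inverts $\xi_{\rm disc}^{-1}*\xi$ in $\mathbb C\delta_0+L^1$. So (b) applies. ∎

## 5. The criterion for almost sure stability

From now on $\xi$ has a density $q$ on $\mathbb R^d$. Thus $\rho_y(dx)=q(y-x)\rho(dx)/p(y)$ wherever $0<p(y)<\infty$. For a signed measure $\sigma$, put
$$\mathcal N\sigma(y)=\sup_{f\in\rm Lip}\Big|\int f(x)q(y-x)\,\sigma(dx)\Big| .$$
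We have $|p-p'|\le\mathcal N(\rho-\rho')$ and $p(\rho_y-\rho'_y)=(p\rho_y-p'\rho'_y)+(p'-p)\rho'_y$. By symmetry,
$$\max(p,p')\,\Gamma\le2\,\mathcal N(\rho-\rho')\quad\text{a.e.}\tag5$$
For any coupling $(X,X')$ of $\rho$ and $\rho'$, the triangle inequality gives, as in [1, Lemma 3.2],
$$\int\mathcal N(\rho-\rho')\,dy\le\mathbf E\big[\,|X-X'|\wedge2+\|q(\cdot-X)-q(\cdot-X')\|_1\big].\tag6$$

**Lemma 8.** *Every pair of priors $(\rho,\rho')$ is a weak limit of pairs $(\rho^k,\rho'^k)$ with disjoint finite supports, along which $H$ converges and $\liminf_k B_\varepsilon(\rho^k,\rho'^k)\ge B_\varepsilon(\rho,\rho')$.*

*Proof.* Approximate $X\sim\rho$ and $X'\sim\rho'$ almost surely by finitely valued variables taking values in two disjoint dense sets. By (6) and the continuity of translation in $L^1$, both $\mathcal N(\rho^k-\rho)$ and $\mathcal N(\rho'^k-\rho')$ tend to 0 in $L^1$. Along a subsequence they also tend to 0 a.e.

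The observation densities therefore converge in $L^1$ and a.e. By (5), the posteriors converge a.e. on $\{pp'>0\}$. Fatou's lemma finishes the proof. ∎

### Proof of Theorem 3

Assume (H). Since $p\le2(p\wedge p')+2(\sqrt p-\sqrt{p'})^2$, we get
$$P(\Delta_n>\varepsilon\mid Y_{<n})\le(2C_\varepsilon+2)H_n^2 .$$
Now (1) and the conditional Borel–Cantelli lemma give (i). Taking expectations and summing gives (ii).

Suppose (H) fails for some $\varepsilon$. For each $j\ge1$, choose a pair of priors with $b_j:=B_\varepsilon>2^jH^2$. By Lemma 8 we may take their supports finite and disjoint. Note that $0<b_j\le1$.

List the $j$th pair $\lceil1/b_j\rceil$ times. The resulting sequence satisfies
$$H_n^2<1,\qquad \sum_nH_n^2\le\sum_j2^{1-j}<\infty,\qquad\sum_nB_\varepsilon(\rho_n^+,\rho_n^-)=\infty .$$
In the example of Lemma 7, the events $\{\Gamma_n(Y_n)>\varepsilon\}$ are independent under $P$, and their probabilities have infinite sum. So infinitely many of them occur almost surely. Hence $\limsup\Delta_n\ge\varepsilon w$, which is positive with positive probability. Since $D\le\log2$, both (i) and (ii) fail. ∎

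## 6. Proof of Theorem 4 and Corollary 5

Throughout, $\sigma=\rho-\rho'$ and $u=p-p'=\sigma*q$.

Condition (H) is a weak-type relative of the regret–Hellinger inequalities of empirical Bayes theory [11]. Those concern posterior means under Gaussian noise and carry a logarithmic loss, which the Borel–Cantelli argument above cannot afford.

### 6.1 Parts (a) and (b)

In (a), the necessity of $\hat q\ne0$ follows from Theorems 1 and 2. It remains to verify (H) in both cases.

Put $W(z)=e^{a|z|^\alpha}$. For $k\in L^1$, let $\|k\|_*$ be the supremum of the operator norm of $g\mapsto|k|*g$ on $L^2(dy/p)$. The supremum is over all $p=\rho*q$ with $\rho$ a nonzero finite positive measure. This norm is monotone in $|k|$, countably subadditive, and submultiplicative under convolution.

Every such $p$ satisfies $p(y+z)\le AW(z)p(y)$. So translation by $z$ has norm at most $\sqrt{AW(z)}$ on $L^2(dy/p)$. By Minkowski's inequality,
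$$\|k\|_*\le\sqrt A\int|k|\sqrt W\,dz.\tag7$$
The square root here is the source of the threshold $a/2$.

**Claim.** *We have $\|q\|_*<\infty$. Moreover, there is a real $\phi$ with $\int\phi=1$ and $\int|\phi|W<\infty$ such that each dilate $\phi_r=r^{-d}\phi(\cdot/r)$, $0<r\le1$, can be written as $\phi_r=k_r*q$ with $k_r\in L^1$ and $\|k_r\|_*<\infty$.*

*The claim implies* (H). Put
$$v(z)=|z|\wedge2+\sup_x\Big|\frac{q(x-z)}{q(x)}-1\Big| .$$
Then $v\le(A+3)W$, and $v(z)\to0$ as $z\to0$ because $\log q$ is uniformly continuous. Also
$$\mathcal N(\delta_x-\delta_{x+z})(y)\le v(z)\,q(y-x).$$
Integrating in $x$ and $z$, and writing $\bar p=p+p'$, gives the pointwise bound
$$\mathcal N(\sigma-\sigma*\phi_r)\le\eta_r\,\bar p,\qquad\eta_r=\int|\phi(z)|\,v(rz)\,dz .$$
By dominated convergence, $\eta_r\to0$ as $r\to0$. Fix $r$ with $\eta_r\le\varepsilon/8$.

Since $\sigma*\phi_r=k_r*u$, we have $\mathcal N(\sigma*\phi_r)\le K*|u|$, where $K=q*|k_r|$ satisfies $\|K\|_*<\infty$. By (5),
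$$\bar p\,\Gamma\le4\,\mathcal N\sigma\le\tfrac\varepsilon2\,\bar p+4K*|u| .$$
Thus $\bar p\le(8/\varepsilon)K*|u|$ on $\{\Gamma>\varepsilon\}$. Consequently
$$B_\varepsilon\le\frac{64}{\varepsilon^2}\int\frac{(K*|u|)^2}{\bar p}\le\frac{64\|K\|_*^2}{\varepsilon^2}\int\frac{u^2}{\bar p}\le\frac{128\|K\|_*^2}{\varepsilon^2}H^2 .$$

*Proof of the claim in case* (b). Since $\mathcal L(s)$ is finite for $|s|\le b$ and $b>a/2$, we have $\int q\sqrt W<\infty$. So $\|q\|_*<\infty$ by (7).

Define $\phi$ by $\hat\phi(t)=\exp(-(t\cdot t)^M)$. This function is entire. For bounded $s$ it satisfies $|\hat\phi(t+is)|\le C\exp(-|t|^{2M}/2)$. Shifting the contour in the Fourier inversion formula shows that $\phi$ decays faster than every exponential.

The function $\hat\phi(r\,\cdot)/\hat q$ is holomorphic on the tube $\{t+is:|s|<b\}$. By hypothesis it is bounded there by $C_re^{-|t|}$. Shifting the contour again shows that its inverse transform satisfies $|k_r(x)|\le Ce^{-b'|x|}$ for every $b'<b$. Take $b'>a/2$ and apply (7).

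*Proof of the claim in case* (a). We use a Banach algebra argument in the spirit of Chover, Ney and Wainger [12]. The functions with $\|k\|_1+\|k\|_*<\infty$ form a commutative Banach algebra under convolution. Completeness follows from monotonicity and countable subadditivity. By (7), the Beurling algebra $L^1(W)=\{k:\int|k|W<\infty\}$ embeds continuously in it. Let $\mathcal B$ be the closure of $L^1(W)$.

We first show that $q\in\mathcal B$. If $0\le k\le q$, then $k*p\le\rho*q*q\le Cp$. By Cauchy–Schwarz,
$$|k*g|^2\le(k*p)\,\big(k*(|g|^2/p)\big)\le Cp\,\big(k*(|g|^2/p)\big).$$
Dividing by $p$ and integrating gives $\|k\|_*^2\le C\|k\|_1$. Taking $k=q1_{\{|z|>R\}}$ shows that the truncations of $q$ converge to $q$ in our norm. Hence $q\in\mathcal B$.

Next, a nonzero character of $\mathcal B$ restricts to a nonzero character of $L^1(W)$. The latter all have the form $k\mapsto\int k(z)e^{-\zeta\cdot z}dz$ with $|e^{-\zeta\cdot z}|\le W(z)$ for all $z$ [13, §2.8]. Since $\alpha<1$, $\zeta$ must be purely imaginary. By density, every character of $\mathcal B$ is $k\mapsto\hat k(t)$ for some $t\in\mathbb R^d$.

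Choose $\hat\phi$ to be an even, compactly supported Gevrey cutoff with $0\le\hat\phi\le1$ and $\hat\phi=1$ near 0. Taking the Gevrey order close to 1, we have $|\phi(x)|\le Ce^{-|x|^{\alpha'}}$ for some $\alpha'\in(\alpha,1)$. All dilates of $\phi$ then lie in $L^1(W)$. Given $r$, let $\psi$ be a dilate with $\hat\psi=1$ on the support of $\hat\phi_r$.

Put $\tilde q(z)=q(-z)1_{\{|z|\le R\}}$. As $R\to\infty$, the transform of $q*\tilde q$ tends uniformly to $|\hat q|^2$, which has no zeros. Fix $R$ so large that this transform has positive real part on the support of $\hat\psi$. Then the transform of
$$\tau=\delta_0-\psi+\psi*q*\tilde q$$
has positive real part everywhere. By Gelfand's theorem, $\tau$ is invertible in $\mathbb C\delta_0+\mathcal B$. Put $k_r=\phi_r*\tilde q*\tau^{-1}\in\mathcal B$. Comparing Fourier transforms gives $k_r*q=\phi_r$. ∎

### 6.2 Parts (c) and (d)

The idea is to add a large common measure to both priors. This hides their difference from the Hellinger distance outside a region of our choice.

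Assume (H). The definitions of $\Gamma$, $B_\varepsilon$ and $H$ make sense for nonzero finite positive measures, and (H) extends to them with constant $4C_\varepsilon$. To see this, let $c$ be the larger of the two masses. After normalization, $\Gamma$ is unchanged and the new value of $B_\varepsilon$ is at least $B_\varepsilon/c$. The new value of $H^2$ is at most $4H^2/c$, by the inequality $\big\|\frac{x}{\|x\|}-\frac{x'}{\|x'\|}\big\|\le\frac{2\|x-x'\|}{\|x\|}$ in $L^2$.

Now let $\rho,\rho'$ be nonzero finite positive measures. Let $\lambda$ be a locally finite positive measure with $0<\lambda*q<\infty$ everywhere. Apply the extended inequality to $\rho+\lambda_R$ and $\rho'+\lambda_R$, where $\lambda_R$ is the restriction of $\lambda$ to the ball of radius $R$.

The Hellinger integrand is at most $\min(|u|,u^2/(\lambda_R*q))$, and $u\in L^1$. As $R\to\infty$, the observation densities and the posteriors converge for a.e. $y$. Fatou's lemma on the left and dominated convergence on the right give
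$$B_\varepsilon(\rho+\lambda,\rho'+\lambda)\le4C_\varepsilon\int\min\Big(|u|,\frac{u^2}{\lambda*q}\Big)dy.\tag8$$

**Part (d).** Choose distinct Lebesgue points $z,z'$ of $q$ with $q(z),q(z')\in(0,\infty)$. Put
$$\rho=\delta_{-z}/q(z),\qquad\rho'=\delta_{-z'}/q(z'),\qquad2\varepsilon=|z-z'|\wedge2 .$$
Then 0 is a Lebesgue point of both $p$ and $p'$, with value 1. For $r,S>0$ take
$$\lambda(dx)=\sum_\omega\frac{e^{S(\omega\cdot x-r)}}{\mathcal L(S\omega)}\,dx,\qquad\text{so that}\qquad\lambda*q(y)=\sum_\omega e^{S(\omega\cdot y-r)}.$$
Here $\omega$ runs over the $2d$ signed coordinate vectors.

As $S\to\infty$, the function $\lambda*q$ tends to 0 on the cube $I=(-r,r)^d$ and to $\infty$ outside its closure. For a.e. $y\in I$ with $p(y)p'(y)>0$, the two posteriors tend to $\delta_{-z}$ and $\delta_{-z'}$, which are at distance $2\varepsilon$. So (8) gives
$$\int_Ip\wedge p'\,dy\le4C_\varepsilon\int_I|p-p'|\,dy .$$
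Divide by the volume of $I$ and let $r\to0$. We obtain $1\le0$, a contradiction.

**Part (c).** Take $\lambda=e^{\gamma sx}dx$ and $\rho_R^\pm=e^{sx}(1\pm\cos tx)1_{[-R,R]}(x)\,dx$. The function $u_R=(\rho_R^+-\rho_R^-)*q$ satisfies
$$|u_R(y)|\le2\mathcal L(s)e^{sy},\qquad u_R(y)\to2\operatorname{Re}\big(e^{(s+it)y}\mathcal L(s+it)\big)=0 .$$
The integrand in (8) is therefore dominated by $C\min(e^{sy},e^{-(\gamma-2)sy})$, which is integrable. So the right side of (8) tends to 0 as $R\to\infty$.

Meanwhile both observation densities converge to $p_\infty(y)=\mathcal L(s)e^{sy}+\mathcal L(\gamma s)e^{\gamma sy}>0$. The difference of the posteriors converges in total variation to $2e^{sx}\cos(tx)\,q(y-x)\,dx/p_\infty(y)$, which is nonzero for every $y$. For small $\varepsilon$, Fatou's lemma shows that the left side of (8) has a positive lower limit. This is a contradiction. ∎

### 6.3 Part (e)

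After an affine change of coordinates, $q$ is the standard Gaussian density. All predictors of $h(X_n)$ are supported in a fixed compact ball. With $\Phi_\pi(z)=\int e^{z\cdot x}\pi(dx)$, we have
$$p(y+z)=p(y)\,e^{-z\cdot y-|z|^2/2}\,\Phi_{\rho_y}(z).$$
For probability measures $\pi,\pi'$ on that ball and a unit vector $\omega$, put
$$F(\pi,\pi',\omega)=\min_{c\in\mathbb R}\int_{|z|\le1,\ z\cdot\omega\le0}\big(\sqrt{\Phi_\pi}-c\sqrt{\Phi_{\pi'}}\big)^2dz .$$
This function is continuous for the weak topology. If it vanishes, then $\Phi_\pi=c^2\Phi_{\pi'}$ everywhere by analyticity, and hence $\pi=\pi'$. By compactness, $F\ge c_\varepsilon>0$ whenever $\|\pi-\pi'\|_{\rm BL}\ge\varepsilon$.

Choose $\omega$ with $y=|y|\omega$. If $\Gamma(y)>\varepsilon$, we get
$$\int_{|z|\le1}(\sqrt p-\sqrt{p'})^2(y+z)\,dz\ge e^{-1/2}c_\varepsilon\,p(y).$$
Integrating in $y$ gives $\int_{\{\Gamma>\varepsilon\}}p\,dy\le CH^2$. Conclude by (1) and the conditional Borel–Cantelli lemma. ∎

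### 6.4 Proof of Corollary 5

The densities in items 1 and 2 are scale mixtures of Gaussians, so $\hat q>0$.

1. For $\alpha>1$, apply Theorem 4(d). For $\alpha\le1$, the density is $(1,\alpha)$-moderate. If $\alpha<1$, the inequality
$$|z|^\alpha+|x-z|^\alpha-|x|^\alpha\ge(2-2^\alpha)\min(|z|,|x-z|)^\alpha$$
gives $q*q\le Cq$, so Theorem 4(a) applies. If $\alpha=1$, then $\mathcal L(\zeta)=(1-\zeta\cdot\zeta)^{-(d+1)/2}$ for $|\operatorname{Re}\zeta|<1$, so Theorem 4(b) applies with $b=3/4$.

2. Here $\log q$ is Lipschitz and $q\asymp(1+|x|)^{-\ell}$ for some $\ell>d$. So $q$ is $(1,\frac12)$-moderate. Since $\max(|z|,|x-z|)\ge|x|/2$, we also have $q*q\le Cq$. Apply Theorem 4(a).

3. The density is $(1,1)$-moderate, and $\mathcal L(\zeta)=(1-\theta+\theta e^{-\zeta})/(1-\zeta^2)$ for $|\operatorname{Re}\zeta|<1$. The numerator has its zeros on the line $\operatorname{Re}\zeta=\log\frac\theta{1-\theta}$. It is bounded away from 0 on any closed strip $|\operatorname{Re}\zeta|\le b$ that avoids this line. Apply Theorem 4(b) and (c). ∎

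## 7. Proof of Theorem 6

**Parts (a) and (b).** By Kantorovich–Rubinstein duality, $\|\sigma\|_{\rm BL}$ is the infimum of $\mathbf E(|X-X'|\wedge2)$ over couplings of $\rho$ and $\rho'$. In both cases $\|q(\cdot+z)-q\|_1\le C(|z|\wedge2)$. So (5) and (6) give
$$\int\Gamma\,dm\le C\|\sigma\|_{\rm BL}.\tag9$$
We now need an inversion inequality of the kind used in deconvolution [14, 15]. We include a proof, because the priors here are unrestricted.

Let $\chi$ be smooth and even, equal to 1 for $|t|\le1$ and to 0 for $|t|\ge2$. Define $\phi^{(j)}$ by $\widehat{\phi^{(j)}}(t)=\chi(2^{-j}t)$. For $f\in\rm Lip$, put $f_0=f*\phi^{(0)}$ and $f_j=f*(\phi^{(j)}-\phi^{(j-1)})$ for $j\ge1$. Then $f=\sum_jf_j$ uniformly, and $\|f_j\|_\infty\le C2^{-j}$.

Put $\chi_0(t)=\chi(t/2)$ and $\chi_j(t)=\chi(2^{-j-1}t)-\chi(2^{2-j}t)$ for $j\ge1$. Each $\chi_j$ equals 1 on the spectrum of $f_j$. Define $k_j$ by $\hat k_j=\chi_j/\hat q$. Then $\sigma(f_j)=\int f_j\,(k_j*u)\,dx$, and hence
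$$\|\sigma\|_{\rm BL}\le C\sum_{j\ge0}2^{-j}\min\big(2,\|k_j\|_1\|u\|_1\big).\tag{10}$$
The functions $\hat k_j(2^j\,\cdot)$ are supported in a fixed ball. So $\|k_j\|_1$ is at most a constant times their $C^{d+1}$ norm.

In case (a) this gives $\|k_j\|_1\le C2^{j\beta}$. Since $\beta>1$, (10) yields $\|\sigma\|_{\rm BL}\le C\|u\|_1^{1/\beta}$. By (9), the bound $\|u\|_1\le2H$ and Jensen's inequality, $e_n^{2\beta}\le C\,\mathbf E_PH_n^2$. Now sum using (1).

In case (b) it gives $\|k_j\|_1\le\exp(C4^j)$. Splitting the sum in (10) at $2^j\approx1/r$, we find $C_1\ge1$ such that
$$e_n\le C_1r+e^{C_1/r^2}\,\mathbf E_PH_n\qquad(0<r\le1).$$
If $e_n>0$, take $r=e_n/(2C_1)$. This gives
$$\mathbf E_PH_n^2\ge\tfrac14e_n^2\exp(-8C_1^3/e_n^2)\ge\exp(-C/e_n^2).$$
Again sum using (1).

**Part (c).** Fix $t$ with $|t|\ge1$. Let $\rho^\pm$ be the probability measures proportional to $(1\pm\cos(t\cdot x))U_R(x)\,dx$. As $R\to\infty$, the normalizing constants tend to 1, and $\int\cos(t\cdot x)\,d(\rho^+-\rho^-)\to1$.

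By (4), $\rho^\pm*q-(1\pm g)U_R\to0$ in $L^1$, where $g(y)=\operatorname{Re}(e^{it\cdot y}\hat q(t))$. Since $(\sqrt{1+g}-\sqrt{1-g})^2\le2g^2$, it follows that
$$\limsup_{R\to\infty}H^2\le2|\hat q(t)|^2<2 .$$
Put $f_n(x)=\cos(t_n\cdot x)$. Taking $R$ large and applying Lemma 8, we obtain priors $\rho_n^\pm$ with disjoint finite supports such that
$$H_n^2<\min\big(2,\ 2|\hat q(t_n)|^2+2^{-n}\big),\qquad(\rho_n^+-\rho_n^-)(f_n)\ge\tfrac12 .$$
Let $g_n(y)=|\rho^+_{n,y}(f_n)-\rho^-_{n,y}(f_n)|$. Then $g_n\le2$ and $g_n\le|t_n|\Gamma_n$. Moreover,
$$\int g_n\,d(\rho_n^+*\xi)\ge(\rho_n^+-\rho_n^-)(f_n)-\|(\rho_n^+-\rho_n^-)*\xi\|\ge\tfrac12-o(1).$$
Lemma 7 and (2) now give a standard example with $\liminf_n|t_n|e_n\ge\frac12\mathbf E_Pw>0$. ∎
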